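# Sketching Algorithms for Maximum Likelihood Factor Analysis: PTAS and Hardness

Claude

*Autonomous unpublished manuscript*

## Abstract

Maximum likelihood factor analysis asks for the diagonal plus rank-$k$ covariance matrix that is closest in Kullback–Leibler divergence to a given $n\times n$ covariance matrix. It has been a standard statistical procedure for decades, but the methods used to solve it carry no worst-case guarantee. We give the first polynomial time approximation scheme (PTAS) for every fixed $k$. The algorithm is deterministic, accepts any positive definite input with $b$-bit entries, and returns a $(1+\epsilon)$-approximation with at most $k$ factors in $n^{O(k^3/\epsilon^{3/2})}\mathrm{poly}(b)$ time. It rests on a sketching theorem: nearly optimal values for all $n$ noise variances are given by one quadratic formula in $O(k^2/\epsilon^{3/2})$ columns of the input. On the hardness side, we show that even for $k=1$ it is NP-hard to approximate the optimum within $1+n^{-\eta}$, for any constant $\eta>0$. Thus the problem has a PTAS, but no fully polynomial scheme unless $\mathsf P=\mathsf{NP}$.

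## 1 Introduction

Explaining many correlated measurements by a few hidden variables is one of the oldest forms of dimensionality reduction. Principal component analysis does this when all measurements are equally noisy. *Factor analysis* [Spe04] gives each measurement its own unknown noise level, and since Lawley [Law40] the standard way to fit it has been maximum likelihood.

**Definition 1.1 (Maximum likelihood factor analysis).** A *$k$-factor model* is a positive definite matrix $\Sigma=\Psi+LL^\top$, where $L\in\mathbb R^{n\times k}$ and $\Psi=\mathrm{diag}(\psi_1,\dots,\psi_n)\succeq0$. For an input $S\succ0$, its cost is
$$\mathrm{cost}(\Sigma):=\mathrm{tr}(\Sigma^{-1}S)-\log\det(\Sigma^{-1}S)-n=2\,\mathrm{KL}\big(\mathcal N(0,S)\,\|\,\mathcal N(0,\Sigma)\big).$$
The goal is to minimize the cost over $k$-factor models. We write $\mathsf{OPT}$, or $\mathsf{OPT}_k(S)$, for the minimum.

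When $S$ is a sample covariance matrix, the minimizer is the maximum likelihood estimator. Moreover, $\mathsf{OPT}$ times the sample size is the likelihood ratio statistic for testing whether $k$ factors suffice.

The problem is nonconvex. In practice it is solved by local methods, such as quasi-Newton iterations [Jör67], EM [RT82] and difference-of-convex programming [KM19]. Global guarantees are known for several neighboring questions:

- **Inputs generated by a factor model.** Recovery results hold under structural or statistical assumptions [SCPW12, ZCW22, DDK22].
- **Exact decompositions.** Tunçel, Vavasis and Zhou [TVZ22] show that an exact diagonal plus low-rank decomposition can be found in polynomial time for fixed rank, and that the general problem is NP-hard. This is the closest complexity result, and it concerns the case $\mathsf{OPT}=0$.
- **Other losses.** For squared loss, there are additive-error bicriteria algorithms [MMW21]. For certain losses other than the likelihood, branch and bound can certify optimality [BCM17].

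To our knowledge, for no fixed $k\ge1$ was a worst-case approximation algorithm or a hardness result known for Definition 1.1.

We approach the problem through *sketching*. The guess-the-sketch method of Razenshteyn, Song and Woodruff [RSW16] treats a small sketch of an unknown factor as a set of variables for a polynomial system solver. Dexter, Drineas, Woodruff and Yasuda [DDWY23] obtained PTASs for sparse dictionary learning and $k$-means from dimensionality reduction, such solvers, and a brute-force search over leverage score samples. Approximation schemes are also known for entrywise $\ell_p$ low rank approximation [BBB+19, ABH26]. In all of these works, error is measured in a norm that is known in advance. In factor analysis, the measure of error depends on the solution.

### 1.1 Our contributions

#### 1.1.1 PTAS for factor analysis

Our main result, Theorem 2.5, is a PTAS for every fixed $k$. It needs no assumption on the condition number or the origin of $S$, and its error is purely multiplicative.

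We start from an idea in [DDWY23]. One cannot sample by the leverage scores of an unknown optimal solution, but one can enumerate every possible sample and leave the remaining unknowns to a solver. This idea suits factor analysis well. The natural norm involves the $n$ unknown numbers $\psi_i$, so a dense sketch would depend on all of them, while a sampling sketch depends on only a few.

The usual analysis of sketched regression is not enough, for two reasons. First, it bounds errors by the squared Frobenius norm of the residual, which can be as large as $\mathsf{OPT}^2$. Second, it controls the rows only on average, whereas underestimating a single $\psi_i$ can make the cost arbitrarily large. We use the optimality conditions to obtain a bound on *every* row from one Frobenius norm estimate. We then shrink the estimated factors, which absorbs the error that could push a variance toward zero.

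The result is a formula for the $\psi_i$ in terms of a few columns of $S$ (Theorem 2.3). Estimators based on a few reference variables are classical when the model holds exactly [IK86]. The new point is that one such formula is nearly optimal on every input.

#### 1.1.2 Hardness for a single factor

For $k=1$ and equal noise variances, maximum likelihood is an eigenvector computation [TB99]. One might hope that unequal variances leave this case easy. Theorem 3.1 shows that they do not: the one-factor problem is NP-hard and has no fully polynomial scheme unless $\mathsf P=\mathsf{NP}$. Under the Exponential Time Hypothesis (ETH), the exponent in our running time must grow polynomially with $1/\epsilon$.

## 2 Fixed parameter PTAS for factor analysis

This section states the steps of the algorithm, and Appendix A contains the proofs. Logarithms are natural, $k<n$, and $f(x):=x-1-\log x$. The cost of $\Sigma$ is the sum of $f$ over the eigenvalues of $\Sigma^{-1}S$.

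### 2.1 Structure of optimal solutions

An optimal model may have $\psi_i=0$ for some $i$. This is known as a Heywood case, and we remove it by conditioning. For $H\subseteq[n]$, let $S/H$ denote the Schur complement of $S_{HH}$ in $S$.

**Lemma 2.1.** *The minimum in Definition 1.1 is attained. For $|H|\le k$, every $(k-|H|)$-factor model for $S/H$ lifts explicitly to a $k$-factor model for $S$ of the same cost. For some such $H$, we have $\mathsf{OPT}_{k-|H|}(S/H)=\mathsf{OPT}_k(S)$, and $S/H$ has an optimal model with $\Psi\succ0$.*

Replacing $S$ and $\Sigma$ by $DSD$ and $D\Sigma D$, for a positive diagonal $D$, preserves the cost and the class of models. In the analysis we may therefore scale the optimal $\Psi$ to the identity.

**Lemma 2.2.** *Suppose that $\Sigma=I+LL^\top$ is optimal. Write $LL^\top=U\Theta U^\top$, where $U$ has $r\le k$ orthonormal columns and $\Theta=\mathrm{diag}(\theta_a)\succ0$. Let $E=S-\Sigma$ have eigenvalues $\xi_1,\dots,\xi_n$.*

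1. *We have $EU=0$, all $E_{ii}=0$, all $\xi_a>-1$, and $\mathsf{OPT}=\sum_a f(1+\xi_a)$.*
2. *Every diagonal $\hat\Psi\succ0$ satisfies $\mathrm{cost}(\hat\Psi+LL^\top)\le\mathsf{OPT}+\sum_i f(1/\hat\psi_i)$.*

Part 1 is the classical system of likelihood equations. Part 2 is the majorization behind the local methods of [RT82, KM19], applied at the global optimum. It reduces our task to estimating the noise variances.

### 2.2 Dimensionality reduction

For $J\subseteq[n]$, $C\in\mathbb R^{J\times k}$ and $t\in\mathbb R^J$, define the diagonal matrix $\Psi_J(C,t)$ by
$$\Psi_J(C,t)_{ii}:=\begin{cases}t_i & i\in J,\\ S_{ii}-\|S_{iJ}C\|_2^2 & i\notin J.\end{cases}\tag{1}$$
One can think of $S_{iJ}C$ as an estimate of the $i$th row of $L$, obtained by regression on the columns in $J$.

**Theorem 2.3.** *Let $\epsilon\in(0,1)$, and suppose that an optimal model $\Psi+LL^\top$ has $\Psi\succ0$. There are $J$, $C$ and $t$ with $|J|\le\lceil2^{15}k^2/\epsilon^{3/2}\rceil$ such that $\Psi_J(C,t)\succ0$ and*
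$$\mathrm{cost}\big(\Psi_J(C,t)+LL^\top\big)\le(1+\epsilon)\mathsf{OPT}.$$

To see the idea, let $V$ be a leverage score sketch with few nonzero rows and $U^\top V=I$. Then $(S-I)V=U\Theta+EV$, so the sampled columns reveal the factors up to the error $EV$. We split the residual as
$$E=(2I+E)^{1/2}\cdot(2I+E)^{-1/2}E.$$
Every row of the first matrix has norm $\sqrt2$, because $E$ has zero diagonal. The second matrix has squared Frobenius norm at most $2\,\mathsf{OPT}$. Sketching the second matrix therefore bounds all rows of $EV$ at once.

### 2.3 Algorithm for factor analysis

For fixed $J$, the family (1) has only $|J|(k+1)$ parameters. The objective still involves logarithms and an $n\times k$ unknown $L$. We eliminate $L$ using $k$ eigenvalue variables. We also optimize a common scale $\sigma$ of the noise, which makes the exponential of the cost a rational function.

**Lemma 2.4.** *Let $\beta_J$ be the infimum of $\mathrm{cost}(\sigma\Psi_J(C,t)+LL^\top)$ over $C,t,L$ and $\sigma>0$ with $\Psi_J(C,t)\succ0$. In time $n^{O((|J|+1)(k+1))}\mathrm{poly}(b,\log(1/\epsilon))$, one can compute a $k$-factor model $\Sigma$ and a rational $v$ with*
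$$\mathrm{cost}(\Sigma)\le\log v\le(1+\epsilon)\beta_J.$$
*The only exception is when $\beta_J=0$ is not attained, in which case the procedure reports failure.*

> **Algorithm 1: PTAS for factor analysis**
>
> 1. Set $\epsilon'=\epsilon/3$ and $m=\lceil2^{15}k^2/\epsilon'^{3/2}\rceil$.
> 2. For all disjoint $H,J\subseteq[n]$ with $|H|\le k$ and $|J|\le m$, run Lemma 2.4 on $S/H$ with $k-|H|$ factors, column set $J$ and accuracy $\epsilon'$.
> 3. Take a successful run with the smallest $v$, and return the lift of its model given by Lemma 2.1.

**Theorem 2.5.** *Let $S\succ0$ have rational entries of at most $b$ bits, and let $1\le k<n$ and $\epsilon\in(0,1)$. Algorithm 1 is deterministic, runs in $n^{O(k^3/\epsilon^{3/2})}\mathrm{poly}(b)$ time, and returns a $k$-factor model of cost at most $(1+\epsilon)\mathsf{OPT}$.*

The output consists of real algebraic numbers, which can be evaluated to any desired precision. When $\mathsf{OPT}=0$, the algorithm returns an exact decomposition.

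## 3 Lower bounds for one-factor models

**Theorem 3.1.** *Let $k=1$. For every constant $\eta>0$, it is NP-hard to approximate $\mathsf{OPT}$ within a factor of $1+n^{-\eta}$. This holds even when $S$ has unit diagonal, $O(\log n)$-bit entries and $S\succeq\frac23I$. Under ETH, there is no $(1+\epsilon)$-approximation running in time $n^{O(\epsilon^{-c})}$ for any $c<1/15$.*

We outline the argument here and give the details in Appendix B.

**The hard instance.** We take $S=\rho AA^\top+D$, where $\rho$ is small, $D$ is diagonal, and $A^\top A$ is a multiple of the identity. The instance has many equally strong hidden directions $z$, and a one-factor model has to choose one.

**Cost calculations.** Up to lower order terms and a constant, choosing a unit vector $z$ costs $\sum_i\log(1-\rho\langle a_i,z\rangle^2)$, where the $a_i$ are the rows of $A$. The term of order $\rho$ does not depend on $z$, so the choice is decided by $\sum_i\langle a_i,z\rangle^4$. Maximizing this form is the $2\to4$ norm problem, whose hardness is known [BBH+12]. We give a direct encoding of maximum clique with the normalization that we need.

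## 4 Open directions

1. Can the running time be improved to $g(k,\epsilon)\cdot\mathrm{poly}(n,b)$ for some function $g$? Theorem 3.1 does not rule this out.
2. When $k$ is large, can a polynomial time algorithm compete with the best $k$-factor model while using $\mathrm{poly}(k/\epsilon)$ factors?
3. Does Theorem 2.3 extend to noise that follows a sparse Gaussian graphical model?

## A Missing proofs for Section 2

### A.1 Structure of optimal solutions

**Proof of Lemma 2.1.** The function $f$ tends to infinity at $0$ and at $\infty$, so sublevel sets of the cost are compact subsets of the positive definite cone. On such a set, $\Psi$ and $L$ are bounded because $\Psi,LL^\top\preceq\Sigma$. Hence the minimum is attained.

Given the coordinates in $H$, the conditional covariances under $\mathcal N(0,S)$ and $\mathcal N(0,\Sigma)$ are $S/H$ and $\Sigma/H$. The chain rule for KL divergence gives
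$$\mathrm{cost}_S(\Sigma)\ge\mathrm{cost}_{S/H}(\Sigma/H),\tag{2}$$
where the subscript indicates the input. The omitted terms compare the marginals on $H$ and the conditional means. They vanish when $S$ and $\Sigma$ agree on the columns in $H$.

Let $\Sigma'$ be a $(k-|H|)$-factor model on $[n]\setminus H$. Define its lift as $S_{:,H}S_{HH}^{-1}S_{H,:}+\Sigma'$, where $\Sigma'$ is padded with zeros. The lift is a $k$-factor model, agrees with $S$ on the columns in $H$, and has Schur complement $\Sigma'$. It therefore has the same cost as $\Sigma'$.

Finally, let $\Sigma=\Psi+LL^\top$ be optimal, and put $H=\{i:\psi_i=0\}$ and $T=[n]\setminus H$. Since $L_HL_H^\top=\Sigma_{HH}\succ0$, the rows of $L_H$ are linearly independent, and $|H|\le k$. If $\Pi$ is the orthogonal projection onto their span, then
$$\Sigma/H=\Psi_{TT}+L_T(I-\Pi)L_T^\top.$$
This is a $(k-|H|)$-factor model with positive noise variances. By (2) its cost is at most $\mathsf{OPT}_k(S)$. By lifting, no such model has smaller cost. ∎

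**Proof of Lemma 2.2.** The gradient of the cost with respect to $\Sigma$ is $G=-\Sigma^{-1}E\Sigma^{-1}$. Since $\Psi=I$ is an interior point, optimality in $L$ and $\Psi$ gives $GL=0$ and $G_{ii}=0$ for all $i$.

The column space of $L$ is that of $U$, and $\Sigma^{-1}U=U(I+\Theta)^{-1}$. Thus $GL=0$ implies $EU=0$. As $\Sigma^{-1}=I-U\Theta(I+\Theta)^{-1}U^\top$, it follows that $G=-E$ and $\Sigma^{-1}S=I+E$. The matrix $\Sigma^{-1}S$ has positive eigenvalues, which completes Part 1.

For Part 2, fix $L$. For diagonal $\Phi\succ0$, define
$$\begin{aligned}\varphi(\Phi)&:=\mathrm{cost}(\Phi^{-1}+LL^\top)+\log\det\Phi\\&=\mathrm{tr}\big((\Phi^{-1}+LL^\top)^{-1}S\big)+\log\det(I+L^\top\Phi L)-\log\det S-n.\end{aligned}$$
The term $\log\det(I+L^\top\Phi L)$ is concave in $\Phi$. So is the trace term, because for each column $x$ of $S^{1/2}$,
$$x^\top(\Phi^{-1}+LL^\top)^{-1}x=\min_z\big[(x-Lz)^\top\Phi(x-Lz)+\|z\|_2^2\big]$$
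is a minimum of affine functions of $\Phi$. The cost is stationary at $\Phi=I$, so each partial derivative of $\varphi$ there equals $1$. Concavity gives
$$\varphi(\hat\Psi^{-1})\le\mathsf{OPT}+\sum_i(1/\hat\psi_i-1).$$
Adding $\sum_i\log\hat\psi_i$ to both sides proves Part 2. ∎

### A.2 Dimensionality reduction

We use the following standard consequence of leverage score sampling [DMM08], and include its proof.

**Lemma A.1.** *Let $U\in\mathbb R^{n\times r}$ have orthonormal columns, where $1\le r\le k$. Suppose that $Y_1U=Y_2U=0$ and $m\ge16k^2$. There is a $V\in\mathbb R^{n\times r}$ with at most $m$ nonzero rows such that $U^\top V=I$ and*
$$\|Y_sV\|_F^2\le\frac{16k}{m}\|Y_s\|_F^2\qquad(s=1,2).$$

*Proof.* Let $u_j$ be the $j$th row of $U$, and let $p_j=\|u_j\|_2^2/r$. Draw $m$ independent indices from $p$, and let $W$ be the average of the matrices $e_je_j^\top/p_j$ over the drawn indices. For every $Y$, we have $\mathbb E[YWU]=YU$ and
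$$\mathbb E\|YWU-YU\|_F^2\le\frac1m\sum_{j:p_j>0}\frac{\|Ye_j\|_2^2\|u_j\|_2^2}{p_j}\le\frac rm\|Y\|_F^2.$$
Apply Markov's inequality for $Y=Y_1,Y_2,U^\top$. With probability at least $1/4$,
$$\|Y_sWU\|_F^2\le\frac{4r}{m}\|Y_s\|_F^2\quad(s=1,2),\qquad\|U^\top WU-I\|_F^2\le\frac{4r^2}{m}\le\frac14.$$
On this event $\|(U^\top WU)^{-1}\|_2\le2$, and we take $V=WU(U^\top WU)^{-1}$. ∎

**Proof of Theorem 2.3.** Under the rescaling $S\mapsto DSD$, formula (1) is preserved by the substitutions $C\mapsto D_{JJ}^{-1}C$ and $t_i\mapsto D_{ii}^2t_i$. We may thus assume $\Psi=I$ and use the notation of Lemma 2.2. If $r=0$, then all $S_{ii}=1$ and $J=\emptyset$ works. So assume $r\ge1$.

*Step 1: the residual.* For $\xi>-1$,
$$f(1+\xi)=\int_0^\xi\frac{s\,ds}{1+s}\ge\frac{\xi^2}{2(2+\xi)}.$$
Let $Y=(2I+E)^{-1/2}E$. By Lemma 2.2,
$$\|Y\|_F^2=\sum_a\frac{\xi_a^2}{2+\xi_a}\le2\,\mathsf{OPT}.$$
If $\xi_a\ge2$, then $\xi_a/2\le\xi_a^2/(2+\xi_a)\le2\,\mathsf{OPT}$. Hence $2+\xi_a\le4(1+\mathsf{OPT})$ for all $a$, and
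$$\|E\|_F^2\le8\,\mathsf{OPT}(1+\mathsf{OPT}).$$

*Step 2: the sketch.* Put $m=\lceil2^{15}k^2/\epsilon^{3/2}\rceil$ and $\zeta=16k/m\le2^{-11}\epsilon^{3/2}/k$. Apply Lemma A.1 to $E$ and $Y$, both of which annihilate $U$. Let $J$ index the nonzero rows of the resulting $V$, and let $u_i$ and $v_i$ be the $i$th rows of $U$ and $EV$. Then
$$\sum_i\|v_i\|_2^2\le8\zeta\,\mathsf{OPT}(1+\mathsf{OPT}).\tag{3}$$
Since $EV=(2I+E)^{1/2}YV$ and $E_{ii}=0$, every $i$ also satisfies
$$\|v_i\|_2^2\le(2I+E)_{ii}\,\|YV\|_F^2\le4\zeta\,\mathsf{OPT}.\tag{4}$$

*Step 3: the estimate.* Set
$$\alpha=\frac{\epsilon\,\mathsf{OPT}}{64k},\qquad\gamma=\max\{\alpha,\sqrt\alpha\}.$$
Let $C$ consist of the rows in $J$ of $V\cdot\mathrm{diag}\big(\sqrt{(\theta_a-\gamma)_+}/\theta_a\big)$, padded with zero columns if $r<k$. Let $t$ be the all-ones vector, and write $\Psi_J(C,t)_{ii}=1+\delta_i$. Thus $\delta_i=0$ for $i\in J$.

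For $i\notin J$, the $i$th row of $V$ vanishes. The $i$th row of $SV$ therefore equals that of $(S-I)V=U\Theta+EV$. Also $S_{ii}=1+\sum_a\theta_au_{ia}^2$. Consequently,
$$\delta_i=\sum_{a=1}^r\Big[\theta_au_{ia}^2-(\theta_a-\gamma)_+\big(u_{ia}+v_{ia}/\theta_a\big)^2\Big].\tag{5}$$
If $\mathsf{OPT}=0$, then $\gamma=0$ and $E=0$. All $\delta_i$ vanish, and we are done. Assume from now on that $\mathsf{OPT}>0$.

Consider one summand of (5), and drop the indices. If $\theta\le\gamma$, it lies in $[0,\gamma u^2]$. Otherwise, with $\beta=1-\gamma/\theta\in(0,1)$, it equals
$$\gamma u^2-2\beta uv-\beta v^2/\theta.$$
This is at most $2\gamma u^2+v^2/\gamma$. Minimizing over $u$ shows that it is at least
$$-\Big(\frac{\beta^2}{\gamma}+\frac\beta\theta\Big)v^2=-\frac{\beta v^2}{\gamma}\ge-\frac{v^2}{\gamma}.$$
With $\tau_i=\|u_i\|_2^2$ and $q_i=\|v_i\|_2^2/\gamma$, we conclude that
$$-q_i\le\delta_i\le2\gamma\tau_i+q_i\qquad\text{for all }i.\tag{6}$$
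By (4) and $\gamma\ge\alpha$, we have $q_i\le256\zeta k/\epsilon\le1/8$. In particular, $\Psi_J(C,t)\succ0$.

*Step 4: the cost.* Let $g(x)=\min\{x,x^2\}$ for $x\ge0$. This function is increasing and satisfies $g(x+y)\le4g(x)+4g(y)$. Our choice of $\gamma$ gives $g(\gamma)=\alpha$, so $g(2\gamma\tau)\le4\tau\alpha$ for $\tau\in[0,1]$. For $\delta\ge-1/2$,
$$f\Big(\frac1{1+\delta}\Big)=\log(1+\delta)-\frac{\delta}{1+\delta}\le\frac{\delta^2}{1+\delta}\le2g(|\delta|).$$
Using (6), $\tau_i\le1$ and $\sum_i\tau_i\le k$, we obtain
$$\sum_if\Big(\frac1{1+\delta_i}\Big)\le32k\alpha+8\sum_iq_i^2=\frac\epsilon2\mathsf{OPT}+8\sum_iq_i^2.$$
To bound the last sum, note that
$$\gamma^2\ge\frac{\alpha+\alpha^2}{2}\ge\frac12\Big(\frac{\epsilon}{64k}\Big)^2\mathsf{OPT}(1+\mathsf{OPT}).$$
Multiplying (3) and (4) then gives
$$\sum_iq_i^2\le\frac{32\zeta^2\,\mathsf{OPT}^2(1+\mathsf{OPT})}{\gamma^2}\le\frac{2^{18}\zeta^2k^2}{\epsilon^2}\mathsf{OPT}\le\frac{\epsilon}{16}\mathsf{OPT}.$$
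Hence $\sum_if(1/(1+\delta_i))\le\epsilon\,\mathsf{OPT}$, and Part 2 of Lemma 2.2 finishes the proof. ∎

### A.3 Polynomial solver for a fixed sketch

The next lemma is the solution of probabilistic PCA [TB99], in the form that we need.

**Lemma A.2.** *Fix a diagonal $\Psi\succ0$. Let $\Psi^{-1/2}S\Psi^{-1/2}$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ and orthonormal eigenvectors $y_a$. For $T\subseteq[n]$ of size $k$, let $\sigma_T$ be the mean of the $\lambda_a$ with $a\notin T$. If $\lambda_a\ge\sigma_T$ for all $a\in T$, then*
$$\Sigma_T=\Psi^{1/2}\Big(\sigma_TI+\sum_{a\in T}(\lambda_a-\sigma_T)y_ay_a^\top\Big)\Psi^{1/2}$$
*is a $k$-factor model of cost $\log\big(\sigma_T^{\,n-k}/\prod_{a\notin T}\lambda_a\big)$. The set $T=[k]$ satisfies this condition, and $\Sigma_{[k]}$ minimizes $\mathrm{cost}(\sigma\Psi+LL^\top)$ over $\sigma>0$ and $L$.*

*Proof.* Rescale so that $\Psi=I$. The cost of $\Sigma_T$ is $\sum_{a\notin T}f(\lambda_a/\sigma_T)$, which equals the stated value.

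Now let $\sigma I+LL^\top$ have eigenvalues $s_1\ge\dots\ge s_n$, so that $s_a=\sigma$ for $a>k$. By von Neumann's trace inequality, its cost is at least
$$\sum_af(\lambda_a/s_a)\ge\sum_{a>k}f(\lambda_a/\sigma).$$
The right side is minimized at $\sigma=\sigma_{[k]}$. ∎

**Theorem A.3 ([Ren92, BPR96]).** *Consider $s$ polynomial equations and inequalities of degree at most $\Delta\ge2$, with $B$-bit integer coefficients, in real variables $(w,v)\in\mathbb R^\nu\times\mathbb R$. Each of the following can be done in time $(s\Delta)^{O(\nu)}\mathrm{poly}(B)$.*

1. *Describe the set of $v$ for which some $w$ satisfies the system, by sign conditions on univariate integer polynomials of degree $\Delta^{O(\nu)}$ and bit size $B\Delta^{O(\nu)}$.*
2. *Given a $B$-bit rational $v$ in this set, find a satisfying $w$, represented over one real algebraic extension of degree $\Delta^{O(\nu)}$.*

**Proof of Lemma 2.4.** Let $\psi_i$ denote the $i$th diagonal entry of $\Psi_J(C,t)$. It is a polynomial of degree at most two in $(C,t)$. In the $\nu=(|J|+1)(k+1)$ variables $C,t,\mu_1,\dots,\mu_k,\sigma$ and the additional variable $v$, consider the following system.

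1. $\psi_i>0$ for all $i$.
2. $\prod_a(x-\mu_a)$ divides $\det(x\Psi_J(C,t)-S)$, as polynomials in $x$.
3. $(n-k)\sigma=\sum_iS_{ii}/\psi_i-\sum_a\mu_a$, and $\mu_a\ge\sigma$ for all $a$.
4. $\sigma^{n-k}\prod_i\psi_i\prod_a\mu_a\le v\det S$.

Condition 2 says that the $k$ coefficients of a remainder vanish. After clearing denominators, the system has $O(n)$ constraints of degree $O(n)$. It can be written down by interpolation in $n^{O(\nu)}\mathrm{poly}(b)$ time.

In the notation of Lemma A.2, condition 2 holds exactly when the $\mu_a$ are the eigenvalues indexed by some set $T$, counted with multiplicity. Condition 3 then says that $\sigma=\sigma_T$ and that $T$ satisfies the hypothesis of that lemma. Since $\prod_a\lambda_a=\det S/\prod_i\psi_i$, condition 4 says that $\mathrm{cost}(\Sigma_T)\le\log v$.

By Lemma A.2, the feasible values of $v$ thus form a half-line with left endpoint $v_J=e^{\beta_J}$. The half-line is nonempty because $C=0$ and $t=\mathbf 1$ are allowed. It contains its endpoint exactly when $\beta_J$ is attained. We compute it using Theorem A.3 and distinguish three cases.

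- If $v=1$ is feasible, we choose $v=1$.
- If $v_J=1$ and this value is infeasible, we report failure.
- If $v_J>1$, we choose a rational $v$ with $v_J<v\le1+(1+\epsilon)(v_J-1)$. Bernoulli's inequality gives $\log v\le(1+\epsilon)\beta_J$.

In the last case, $v_J$ is a root of one of the computed polynomials. Standard root bounds give $|\log(v_J-1)|\le n^{O(\nu)}\mathrm{poly}(b)$, so root isolation finds $v$ within the stated time.

Finally, we find a satisfying point for the chosen $v$. We recover $\Sigma_T$ by solving $(S-\mu_a\Psi_J(C,t))y=0$ over the field of that point. Writing out its factor matrix requires only $k$ further square roots. ∎

### A.4 Algorithm for factor analysis

**Proof of Theorem 2.5.** *Correctness.* Consider the set $H$ from Lemma 2.1, and the set $J$ given by Theorem 2.3 for $S/H$ with accuracy $\epsilon'$. For this run,
$$\mathsf{OPT}\le\beta_J\le(1+\epsilon')\mathsf{OPT}.$$
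If $\mathsf{OPT}=0$, Theorem 2.3 also shows that $\beta_J$ is attained. So the run succeeds in all cases, with
$$\log v\le(1+\epsilon')^2\mathsf{OPT}\le(1+\epsilon)\mathsf{OPT}.$$
The selected run has no larger $v$. Its model has cost at most its own $\log v$, and lifting preserves the cost.

*Time complexity.* There are $n^{O(k+m)}$ runs. The entries of $S/H$ have $\mathrm{poly}(n,b)$ bits, so each run takes $n^{O(mk)}\mathrm{poly}(b)$ time. Substituting $m=O(k^2/\epsilon^{3/2})$ gives the claim. ∎

## B Proof of the lower bound for one-factor models

### B.1 A formula for the optimal cost

**Lemma B.1.** *Let $S\succ0$ have unit diagonal. For $c\in\mathbb R^n$ with $c^\top S^{-1}c<1$, define*
$$F(c):=\sum_i\log(1-c_i^2)-\log(1-c^\top S^{-1}c).$$
*Then $\mathsf{OPT}_1(S)=\inf_cF(c)-\log\det S$.*

*Proof.* Let $P_c$ be the centered Gaussian law of $(x,z)\in\mathbb R^n\times\mathbb R$ with $\mathrm{Cov}(x)=S$, $\mathrm{Var}(z)=1$ and $\mathrm{Cov}(x,z)=c$. Let $Q_c$ have the same marginal on each pair $(x_i,z)$, but make the $x_i$ independent given $z$.

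The two covariance matrices have determinants $(1-c^\top S^{-1}c)\det S$ and $\prod_i(1-c_i^2)$. The log-density of $Q_c$ is a sum of functions of the pairs $(x_i,z)$, so it has the same expectation under both laws. Therefore
$$2\,\mathrm{KL}(P_c\|Q_c)=F(c)-\log\det S.$$
The $x$-marginal of $Q_c$ is a one-factor model. The data processing inequality now gives $\mathsf{OPT}_1(S)\le F(c)-\log\det S$.

Conversely, let $\Sigma=\Psi+\ell\ell^\top$ with $\Psi\succ0$. Let $Q$ be the law of $(x,z)$, where $z\sim\mathcal N(0,1)$ and, given $z$, $x\sim\mathcal N(\ell z,\Psi)$. Let $P$ draw $x\sim\mathcal N(0,S)$ and then draw $z$ from its conditional law under $Q$. Then $\mathrm{cost}(\Sigma)=2\,\mathrm{KL}(P\|Q)$.

After rescaling $z$ in both laws, $P=P_c$ for some $c$. Since $\log(Q_c/Q)$ is also a sum of functions of the pairs $(x_i,z)$,
$$\mathrm{KL}(P_c\|Q)=\mathrm{KL}(P_c\|Q_c)+\mathrm{KL}(Q_c\|Q)\ge\mathrm{KL}(P_c\|Q_c).$$
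Models with $\Psi\succ0$ are dense and the cost is continuous, which proves the reverse inequality. ∎

### B.2 The hard instance

Let $G$ be a graph on $d$ vertices with clique number $\omega$, where $d$ is sufficiently large. In polynomial time, construct a list of $N=O(d^2)$ vectors in $\{\pm1\}^d$ whose coordinates are unbiased and 4-wise independent [ABI86]. Form a multiset $\mathcal A$ containing

- $d-1$ copies of each of these $N$ vectors;
- $N$ copies each of $e_i+e_j$ and $e_i-e_j$, for every edge $\{i,j\}$;
- $2N$ copies each of $e_i$ and $e_j$, for every non-edge $\{i,j\}$.

Then $|\mathcal A|\le2Nd^2$, and $\|a\|_2^2\le d$ for all $a\in\mathcal A$.

Over the sign vectors, $\langle a,z\rangle^2$ has average $\|z\|_2^2$, and $\langle a,z\rangle^4$ has average $3\|z\|_2^4-2\|z\|_4^4$. Each pair $\{i,j\}$ contributes $2N(z_i^2+z_j^2)$ to the sum of squares and $2N(z_i^4+z_j^4)$ to the sum of fourth powers. An edge contributes a further $12Nz_i^2z_j^2$ to the latter. With $\kappa=3N(d-1)$, we obtain
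$$\sum_{a\in\mathcal A}\langle a,z\rangle^2=\kappa\|z\|_2^2,\qquad\sum_{a\in\mathcal A}\langle a,z\rangle^4=\kappa\|z\|_2^4+12N\sum_{\{i,j\}\in E(G)}z_i^2z_j^2.$$
The Motzkin–Straus theorem [MS65] states that the maximum of $\sum_{\{i,j\}\in E(G)}y_iy_j$ over the probability simplex is $\frac12(1-1/\omega)$. Hence
$$R:=\max_{\|z\|_2\le1}\sum_{a\in\mathcal A}\langle a,z\rangle^4=\kappa+6N(1-1/\omega)=\Theta(Nd).$$

Set $\rho=d^{-5}$ and $M=d^h$, for a constant integer $h\ge23$. Let $A$ have $M$ copies of $\mathcal A$ as its rows $a_1,\dots,a_n$. Define
$$S=\rho AA^\top+D,\qquad D=\mathrm{diag}\big(1-\rho\|a_i\|_2^2\big).$$
This matrix has unit diagonal, $O(\log n)$-bit entries, and off-diagonal entries of magnitude at most $1/3$. Also $\frac23I\preceq D\preceq I$, so $S\succeq\frac23I$.

### B.3 Cost calculations

Write $X=\rho^2MR$. Then $X=\Theta(NM/d^9)=\Omega(d^{14})$.

**Lemma B.2.** *For this instance, $\inf_cF(c)=-\rho M\kappa-X/2\pm O(X/d^{3.5})$.*

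*Proof.* For the upper bound, let $z$ be a unit vector attaining $R$, and put $c=\sqrt{(1-1/M)\rho}\,Az$. Since $S\succeq\rho Azz^\top A^\top$, we have $c^\top S^{-1}c\le1-1/M$. Using $\log(1-x)\le-x-x^2/2$,
$$F(c)\le-\rho M\kappa-X/2+\big(\log M+\rho\kappa+\rho^2R\big).$$
The term in parentheses is $O(X/d^{3.5})$.

For the lower bound, take any $c$ with $c^\top S^{-1}c<1$, so that $cc^\top\preceq S$. Let $j$ maximize $|c_j|$. Cauchy–Schwarz gives $c_j^2\le c^\top S^{-1}c$, and therefore
$$F(c)\ge\sum_{i\ne j}\log(1-c_i^2).$$
For $i\ne j$, restricting $cc^\top\preceq S$ to $\{i,j\}$ gives $c_i^2+c_j^2\le4/3$, so $c_i^2\le2/3$. On $[0,2/3]$ we have $-\log(1-x)\le x+x^2/2+x^3$. Thus
$$F(c)\ge-\|c\|_2^2-\tfrac12\|c\|_4^4-\|c\|_6^6.\tag{7}$$

We bound the three norms in turn. First, $\|c\|_2^2\le\|S\|_2\le\rho M\kappa+1$.

Next, put $y=S^{-1}c$ and $z=\sqrt\rho A^\top y$. Then $c=\sqrt\rho Az+Dy$ and $\|z\|_2^2+y^\top Dy=c^\top S^{-1}c<1$. Hence $\|z\|_2\le1$ and $\|Dy\|_2\le1$. By the triangle inequality and $\langle a_i,z\rangle^2\le d$,
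$$\|c\|_4^4\le(X^{1/4}+1)^4\le X+15X^{3/4},\qquad\|c\|_6^6\le32(\rho dX+1).$$
Since $X^{3/4}=O(X/d^{3.5})$ and $\rho d=d^{-4}$, substituting into (7) proves the lemma. ∎

### B.4 Reduction from maximum clique

**Proof of Theorem 3.1.** By Lemmas B.1 and B.2,
$$\mathsf{OPT}=-\log\det S-\rho M\kappa-\tfrac12\rho^2M\big(\kappa+6N(1-1/\omega)\big)\pm O(NM/d^{12.5}).$$
As $\omega$ ranges over $1,\dots,d$, the values of the main term are at least $\Gamma=3NM/d^{12}$ apart. The error term is $o(\Gamma)$, and $\log\det S$ can be computed to additive error $1$ in polynomial time.

Moreover,
$$\mathsf{OPT}\le\mathrm{cost}(I)=-\log\det S\le n\le2NMd^2.$$
A $(1+d^{-15})$-approximation of $\mathsf{OPT}$ therefore has additive error $o(\Gamma)$, and so determines $\omega$.

Given $\eta>0$, choose $h\ge\max\{23,15/\eta\}$. Then $n=\mathrm{poly}(d)$ and $n^{-\eta}\le M^{-\eta}\le d^{-15}$, which proves NP-hardness.

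For the last claim, take $h=23$ and $\epsilon=d^{-15}$. An algorithm running in time $n^{O(\epsilon^{-c})}$ with $c<1/15$ would compute $\omega$ in time $2^{O(d^{15c}\log d)}=2^{o(d)}$. This contradicts ETH [IPZ01]. ∎
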